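\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\title{The order of the time constant in planar\\ directed first passage percolation
\footnotetext{AMS classification: 60K35.}
\footnotetext{Key words and phrases: directed first passage percolation, percolation cone, correlation length, pivotal edges.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study directed first passage percolation on ${\bf Z}^2$ with i.i.d.\ edge times whose distribution $F$ has a finite mean. Zhang showed that the time constant $\mu_F(v)$ is zero exactly when the direction $v$ lies in the percolation cone. We find its size. Let $\varphi_p(v)$ be the exponential decay rate of the two-point function of oriented percolation in direction $v$, and let $p_c$ be the critical probability. We prove the following, with constants that depend on neither $F$ nor $v$.

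(1) The time constant is comparable to $\int_0^\infty\min\{1,\varphi_{F(t)}(v)\}\,dt$.

(2) The dependence of the integrand on $v$ is given, in all three phases, by a formula involving only the edge speed and the width of critical clusters.

(3) If $F(0)=p_c$, the mean passage time to distance $n$ on the diagonal has the order of $\sum_{k\le\log_2 n}F^{-1}(p_c+2^{-k})$, up to an additive constant multiple of the mean edge time. So it is bounded if and only if the series converges.
\end{abstract}

\section{Introduction of the model and results.}

We draw the directed square lattice after a rotation by $45^\circ$. Let
${\cal L}=\{(x,n)\in{\bf Z}^2: x+n\mbox{ even}\}$, with an edge from $(x,n)$ to each of $(x\pm1,n+1)$. We call $x$ the {\em position} and $n$ the {\em level} of the vertex. All paths follow the edges upward. The edges carry independent times $t(e)\ge0$ with distribution $F$, and $\E t(e)<\infty$ throughout. Let $T(a,b)$ be the least total time of a path from $a$ to $b$. For $v\in[-1,1]$, let $z_n$ be a vertex of level $n$ nearest to $(vn,n)$. The {\em time constant} is
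$$\mu_F(v)=\lim_{n\to\infty}T({\bf 0},z_n)/n\quad\mbox{in }L_1$$
(see Martin (2004)). It is even, so we take $v\ge0$. In the polar notation of Zhang (2008), $\vec\mu_F(\theta)=(\cos\theta+\sin\theta)\,\mu_F(\tan(\pi/4-\theta))$.

In oriented percolation each edge is open with probability $p$, and $a\to b$ means that an open path leads from $a$ to $b$. The {\em right edge} $r_n$ is the largest position at level $n$ that is reached from $(-\infty,0]\times\{0\}$. For $p\ge p_c$, the edge speed is $\alpha_p=\lim\E_pr_n/n=\inf\E_pr_n/n$. It increases continuously and strictly from $\alpha_{p_c}=0$ to $\alpha_1=1$ (Durrett (1984)). We put $\alpha_p=0$ for $p<p_c$. The main theorem of Zhang (2008) states that
$$\mu_F(v)=0\quad\mbox{if and only if}\quad F(0)\ge p_c\ \mbox{ and }\ v\le\alpha_{F(0)}.\eqno(1.1)$$
We replace (1.1) by matching upper and lower bounds. Define
$$\varphi_p(v)=-\lim_{n\to\infty}\frac1n\log\P_p[{\bf 0}\to z_n],\qquad N(v)=\min\{n\ge1:\E_{p_c}r_n^+\le vn\}.$$
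By supermultiplicativity, $\varphi_p$ exists and is even and convex, and $\P_p[{\bf 0}\to(x,n)]\le e^{-n\varphi_p(x/n)}$. The number $N(v)$ is the height at which a critical cluster has slope about $v$.

The constants $c,C$ below are positive and may change from line to line. They never depend on $F$, $p$, $v$ or a scale. We write $f\asymp g$ for $cg\le f\le Cg$.

\hd{Theorem 1.} {\em For every $F$ and every $v\in[0,1]$,}
$$\mu_F(v)\asymp\int_0^\infty\min\{1,\varphi_{F(t)}(v)\}\,dt.$$

\hd{Theorem 2.} {\em We have $\varphi_p(0)=0$ if and only if $p\ge p_c$. For $0\le p<1$ and $0<v\le1$,}
$$\min\{1,\varphi_p(v)\}\asymp\min\{1,\varphi_p(0)\}+\frac{(1-\alpha_p/v)_+^2}{(1-p)N(v)}.$$

\hd{Corollary 3.} {\em For every $F$ and $0<v\le1$, with the integrand read as $0$ when $F(t)=1$,}
$$\mu_F(v)\asymp\mu_F(0)+\frac1{N(v)}\int_0^\infty\frac{(1-\alpha_{F(t)}/v)_+^2}{1-F(t)}\,dt.$$

These results contain (1.1), which is not used in the proofs. The lower bound in Theorem 1 comes from minimizing, separately for each $t$, the number of edges whose time exceeds $t$. The main point is that a single path does about as well for all $t$ at once.

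\hd{1.1. Supercritical phase.} Suppose that $t(e)$ takes the values $0$ and $1$, with $p_c<F(0)=p<1$. For $v>\alpha_p$, Corollary 3 gives
$$\mu_F(v)\asymp\frac{(v-\alpha_p)^2}{(1-p)v^2N(v)}.$$
Thus $\mu_F$ has no second derivative at the edge of the cone, where Conjecture 1 of Zhang (2008) predicts a singularity. The estimate stays uniform as $p\downarrow p_c$ and as $p\uparrow1$. For the corresponding flat edge of the undirected model, see Durrett and Liggett (1981) and Marchand (2002). Auffinger and Damron (2013) proved differentiability at its ends.

\hd{1.2. Critical phase.} Let $q(v)\in[p_c,1]$ solve $\alpha_{q(v)}=v$, and let $F^{-1}(u)=\inf\{t:F(t)\ge u\}$. If $F(0)=p_c$ and $0<v\le1/2$, Corollary 3 gives
$$cF^{-1}(q(v/2))\le N(v)\mu_F(v)\le CF^{-1}(q(v)).$$

\hd{Remark 1.} The closest earlier work is Spece (2026). It treats the undirected model with times at least $1$ and mass $p_c$ at $1$, and studies the excess of the time constant over the $\ell^1$ norm near the diagonal. For two-valued laws the excess has order $1/N(v)$. For general laws that paper proves the bound $O(v^{2+\delta})$ and gives an asymptotically equivalent finite expression. The $0$--$1$ case of Corollary 3 at $p=p_c$ is the directed form of the first result, and we do not claim it as new. Theorem 5 of that paper and (2.1) below give $cv^C\le1/N(v)\le Cv^{2+\delta}$. So the exponent in Conjecture 6 of Zhang (2008), if it exists, exceeds $2$.

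\medskip
Zhang (2008) also proved that the moments of the passage time stay bounded in the supercritical cone. We decide when the mean stays bounded on the critical cone.

\hd{Theorem 4.} {\em Let $F(0)=p_c$ and $S_n=\sum_{4\le k\le\log_2n}F^{-1}(p_c+2^{-k})$. For even $n$,
$$cS_n-C\,\E t(e)\le\E T({\bf 0},(0,n))\le CS_n+C\,\E t(e).$$
In particular, these means are bounded if and only if $\sum_kF^{-1}(p_c+2^{-k})<\infty$.}

\hd{Remark 2.} Theorem 4 proves Conjectures 3, 4 and 5 of Zhang (2008), assuming only a finite mean. The same series governs undirected critical passage times, by Damron, Lam and Wang (2017).

\hd{1.3. Subcritical phase.} If $F(0)<p_c$, then on the diagonal
$$\mu_F(0)\asymp\int_0^{F^{-1}(p_c)}\min\{1,\varphi_{F(t)}(0)\}\,dt>0,$$
and Corollary 3 covers the other directions. For undirected $0$--$1$ times, Chayes, Chayes and Durrett (1986) compared the time constant with the inverse correlation length. For general undirected laws, Ahlberg (2019) bounded it between multiples of two quantiles. Baslingker, Spivak and Vir\'ag (2026) found the diagonal shape function of last passage percolation up to constants, in terms of a tail integral. Like them, we expose the weights from the largest to the smallest, but the estimates needed here are different.

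\hd{1.4. Shape of the growth model.} The limit shape is $\{(r,\theta):r\vec\mu_F(\theta)\le1\}$. Theorem 1 therefore places it between two fixed dilates of one explicit set, for every $F$. We do not obtain sharp constants or the existence of critical exponents, and our arguments are planar.

\section{Preliminaries.}

Give the edges independent uniform labels $U_e\in[0,1]$, and put $t(e)=F^{-1}(U_e)$. An edge is {\em $p$-open} if $U_e\le p$. Thus $t(e)>t$ exactly when $e$ is $F(t)$-closed. We suppress $p$ when it is fixed, and we ignore rounding and parity where they affect only constants. Reflection and time reversal preserve the model.

We often use planarity: two paths that exchange their order share a vertex. The {\em hull} of a vertex $a$ at a higher level is the smallest interval containing the vertices of that level reached from $a$. By planarity, a vertex of the hull that is reached from the level of $a$ is reached from $a$. Backward hulls are defined in the same way.

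\hd{2.1. Results for oriented percolation.} Let $V_p(m,n)$ and $H_p(m,n)$ be the probabilities that an open path crosses $[0,m]\times[0,n]$ vertically and from left to right, respectively. We use three results of Duminil-Copin, Tassion and Teixeira (2018).

(D1) (Theorem 1.3, Proposition 4.1 and (4.15).) At $p_c$ there are $w_n\asymp\E r_n^+$ such that, for large $n$,
$$\min\{V(w_n,3n),H(3w_n,n)\}\ge c,\qquad\max\{V(3w_n,n),H(w_n,3n)\}\le1-c,$$
and $\E r_{2n}^+\le(2-c)\E r_n^+$.

(D2) (Theorem 2.1.) There are $\epsilon>0$ and an increasing homeomorphism $g$ of $[0,1]$ such that, for all $p,m,n$,
$$\min\{V_p(m,3n),H_p(3m,n)\}\ge g\big(\min\{V_p(m,\tfrac45\epsilon n),H_p(\tfrac45m,\epsilon n)\}\big).$$

(D3) (Lemma 2.4.) For $\Delta>9/8$ there is $C_\Delta$ such that, for all $p,m,n$,
$$1-\max\{V_p(\Delta m,n),H_p(m,\Delta n)\}\ge\big(1-\max\{V_p(\tfrac98m,n),H_p(m,\tfrac98n)\}\big)^{C_\Delta}.$$

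As shown in Section 4.1 of Spece (2026), (D1) implies that for some $\kappa\in(0,1/2)$,
$$c(n/m)^\kappa\le w_n/w_m\le C(n/m)^{1-\kappa},\qquad1\le m\le n.\eqno(2.1)$$
From now on we use the comparable sequence $w_n=\max_{m\le n}\lceil\E_{p_c}r_m^+\rceil$. It is non-decreasing and satisfies $1\le w_n\le n$. Fix $\eta>0$ small enough for the Peierls arguments below.

\hd{Lemma 1.} {\em For $p\in[1/4,1]$ there is a scale $L=L(p)$, infinite at $p_c$, finite elsewhere, and non-increasing as $p$ moves away from $p_c$, with the following properties.

(a) For each $\lambda\ge1$ there are $c_\lambda,n_\lambda>0$ such that $V_p(m,h)$ and $H_p(m,h)$ lie in $[c_\lambda,1-c_\lambda]$ whenever $n_\lambda\le n\le L$ and $m/w_n,\,h/n\in[1/\lambda,\lambda]$.

(b) If $p<p_c$, then $V_p(3m,L)<\eta$ and $H_p(m,3L)<\eta$ for some $m$.

(c) If $p>p_c$, then $V_p(m,3L)>1-\eta$ and $H_p(3m,L)>1-\eta$ for some $m\asymp w_L$.}

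\hd{Proof.} For $p\ne p_c$, let $L$ be the least integer for which some $m$ satisfies the inequalities in (b) or (c). Monotonicity is clear.

Put $n'=n/A$, with $A$ large depending on $\lambda$. Suppose that the hard crossings (those on the left of (D2)) of a box comparable to $w_{n'}\times n'$ have probability at least $c$. By (2.1), this box is much thinner than $w_n$, and its ratio of width to height is much larger than $w_n/n$. Chaining such crossings as in Section 2.2 and using FKG gives the lower bounds in (a). Likewise, if the easy crossings (those on the right of (D3)) of such a box have probability at most $1-c$, then (D3) gives the upper bounds. So (D1) proves (a) at $p_c$. By monotonicity, one half of (a) remains on each side of $p_c$.

Let $p<p_c$ and let $n'<L$ be large. By (D3), $\max\{V_p(\frac98m,n'),H_p(m,\frac98n')\}\ge c$ for every $m$. Take the largest $m$ for which the second term is at least $c$. Then $V_p(\frac98(m+1),n')\ge c$. Comparison with $p_c$, using independent disjoint boxes, gives $m\asymp w_{n'}$. Since $\frac98(m+1)\le\frac54m$, (D2) supplies the hard crossings.

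Let $p>p_c$. By (D2), $\min\{V_p(m,\frac45\epsilon n'),H_p(\frac45m,\epsilon n')\}\le1-c$ for every $m$. Take the smallest $m$ for which the second term is at most $1-c$. Then $V_p(m-1,\frac45\epsilon n')\le1-c$, and again $m\asymp w_{n'}$. This bounds the easy crossings of the box $\frac45m\times\frac45\epsilon n'$, and (a) follows.

In (c), $m\asymp w_L$ follows from (a) and independence of disjoint boxes. If $L$ were infinite, (a) would contradict subcritical exponential decay for $p<p_c$. For $p>p_c$ it would give $\E r_n\le Cw_n=o(n)$, contradicting $\alpha_p>0$. $\Box$

\medskip
When we appeal to (a) at a bounded scale, the required bound follows by prescribing the states of boundedly many edges.

\hd{2.2. Renormalization method.} Let $p>p_c$, put $W=w_L$, and take $m$ from Lemma 1(c). Call $(i,j)\in{\cal L}$ {\em good} if $[2im,(2i+1)m]\times[2jL,(2j+3)L]$ is crossed vertically and, between levels $(2j+2)L$ and $(2j+3)L$, the interval $[2im,(2i+3)m]$ is crossed rightward and $[(2i-2)m,(2i+1)m]$ leftward. A path of good sites yields an open path. By Liggett, Schonmann and Stacey (1997), the good sites dominate independent site percolation of density close to $1$. The usual contour arguments (Durrett (1984), Section 10) give the lower bound in (2.2), and also (2.3) and (2.4). The upper bound in (2.2) is $\alpha\le\E r_L/L$.
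$$\alpha_p\asymp W/L.\eqno(2.2)$$
For an interval $J$ of length $y$,
$$\P[\mbox{no bi-infinite open path stays in $J$ between levels $-L$ and $L$}]\le Ce^{-cy/W}.\eqno(2.3)$$
For $n\ge L$, a box comparable to $w_n\times n$, and a given direction of crossing,
$$\P[\mbox{the box has no open crossing}]\le C\exp(-c(n/L)^\kappa).\eqno(2.4)$$

\hd{2.3. Analysis for the right edge.} For $p_c<p<1$ put $\tau=\lceil L/(1-p)\rceil$, and for $p\le p_c$ put $\tau=\infty$. Let $p_1=(1+p_c)/2$. Then $\tau\asymp L$ for $p_c<p\le p_1$, while $L\asymp W\asymp1$ for $p>p_1$. Call $n$ {\em admissible} if $p_c\le p<1$, or if $1/4\le p<p_c$ and $n\le L$. The transversal scale at height $n$ is
$$\sigma_n=w_{\min\{n,L\}}\max\{1,(n/\tau)^{1/2}\}.$$
By (2.1),
$$\sigma_m\le\sigma_n\le C(n/m)^{1-\kappa}\sigma_m,\qquad m\le n.\eqno(2.5)$$

Let $p_c<p<1$, and let $\xi_s$ be the set reached at level $s$ from $(-\infty,0]\times\{0\}$. We use the classical conditioning on an extreme path (see Andjel and Gray (2016)). Given the rightmost open path from this half-line to level $s$, the edges to its left are unexplored. Complete them to a fresh configuration. An infinite backward open path from $(x,s)$, $x<r_s$, in that configuration meets either the rightmost path or the half-line. Hence:

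\medskip
$(*)$ {\em Given $r_s$, the set $\xi_s$ contains every $x<r_s$ that has an infinite backward open path in a fresh configuration.}

\medskip
Let $\hat\xi$ be the set at level $s$ connected to $[b,\infty)\times\{s+t\}$, and let $\hat l=\min\hat\xi$. Then $b-\hat l$ has the law of $r_t$. By $(*)$, its time reversal, and (2.3),
$$\P[\xi_s\cap\hat\xi=\emptyset\mid r_s,\hat l\,]\le Ce^{-c(r_s-\hat l)/W}.\eqno(2.6)$$

For fixed $p$ the right edge obeys a central limit theorem (Kuczek (1989)). We need bounds that are uniform in $p$.

\hd{Lemma 2.} {\em Let $p_c<p<1$. Then $1-\alpha\le C(1-p)$. For $n\ge\tau$, both $r_n-\alpha n$ and $\max_{t\le n}(r_t-\alpha t)$ have $L_2$ norm at most $C\sigma_n$, and}
$$\P[r_n\ge\E r_n+c\sigma_n]\ge c,\qquad\P[r_n\le\E r_n-c\sigma_n]\ge c.\eqno(2.7)$$

\hd{Proof.} We first show that for each fixed $\Lambda$,
$$\big\|\max_{t\le\tau}|r_t-\alpha t|\big\|_4\le CW,\qquad\P[r_\tau\le\alpha\tau-\Lambda W]\ge c_\Lambda.\eqno(2.8)$$
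For $p\le p_1$ this follows from Lemma 1(a) and (2.2). Disjoint boxes give exponential tails, and forbidding three crossings gives the second bound.

Let $p>p_1$, and put $\Delta_t=1+r_t-r_{t+1}\ge0$. The indicators $B_t$ of $\Delta_t>0$ are independent with mean $1-p$. Given $B_t=1$, the jump $\Delta_t$ has an exponential tail, by $(*)$ and (2.3). Hence $1-\alpha\le C(1-p)$. With sums over $t<\tau$, the Cauchy--Schwarz inequality gives
$$\E\Big(\sum\Delta_t\Big)^4\le(1-p)\sum_t\E\Big[\Delta_t^4\Big(\sum_sB_s\Big)^3\,\Big|\,B_t=1\Big]\le C.$$
This is the first bound in (2.8). The second follows from $r_\tau\le\tau-2\sum B_t$ when $\tau$ is large in terms of $\Lambda$. Otherwise $1-p\ge c_\Lambda$, and we close boundedly many edges.

Let ${\cal F}_s$ be generated by the edges below level $s$. Put
$$M_s=\E[r_n\mid{\cal F}_s]=r_s+\E r_{n-s}-G_s.$$
Here $G_s\ge0$ is the expected gain from filling in all the sites to the left of $r_s$. Summing over $b$, with $t=n-s$, and using translation invariance,
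$$G_s=2\sum_{y=0,2,4,\dots}\P[\xi_s\cap(\hat\xi-\hat l+r_s-y)=\emptyset\mid{\cal F}_s].$$
As in (2.6), the term with index $y$ has mean at most $Ce^{-cy/W}$. It also lies in $[0,1]$, so $\|G_s\|_4\le CW$. Taking means shows that $\E r_t-CW$ is superadditive. Therefore $0\le\E r_t-\alpha t\le CW$.

The process $(r_{s+t}-r_s)_{t\ge0}$ is bounded above by a copy $r'$ of $r$ that is independent of ${\cal F}_s$. By (2.6),
$$\P[r_{s+t}-r_s-\alpha t<-2y]\le\P[r_t-\alpha t<-y]+Ce^{-cy/W}.$$
So the increments of $M$ over at most $\tau$ levels have $L_4$ norm at most $CW$. Burkholder's inequality gives $\|r_n-\alpha n\|_4\le C\sigma_n$. For the maximum, apply Doob's inequality to $M_{j\tau}$. The remaining errors, one for each block of $\tau$ levels, have $L_2$ norm at most $CW$, so their maximum has $L_2$ norm at most $C\sigma_n$.

Finally, $M_{s+\tau}-M_s\le r'_\tau-\alpha\tau+G_s+CW$. By (2.8), this is at most $-W$ with probability at least $c$. Hence ${\rm Var}\,r_n\ge c\sigma_n^2$. With the fourth moment bound, this gives (2.7). $\Box$

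\medskip
A {\em strip} of width $y$ is a set $\{(x,t):x_0\le x-\alpha t\le x_0+y\}$ with $t$ in a given range. A rightward crossing is a path in the strip that starts within distance $1$ of its left side and ends within distance $1$ of its right side.

\hd{Lemma 3.} {\em Let $n$ be admissible. Each of the following fails with probability at most $Ce^{-cy/\sigma_n}$.

(a) A given strip of width $y$ and height $4n$ has an open vertical crossing and no open rightward crossing.

(b) For all $a$ in a given interval of length $y$ at level $0$ and all $t\le4n$, the hull of $a$ at level $t$ is empty or has its ends within $2y$ of $a-\alpha t$ and $a+\alpha t$.

\noindent In particular, $\E|r_n-\alpha n|\le C\sigma_n$.}

\hd{Proof.} For $n\le L$ we have $\alpha n\le Cw_n$. Then (a) follows from Lemma 1(a) and independence of disjoint boxes. The case $L<n<\tau$ follows from the case $n=\tau$.

Let $n\ge\tau$, $h=4n$ and $y_0=C\sigma_n$. By Lemma 2 and its time reversal, the following hold together with probability at least $1/2$: $r_t\le\alpha t+y_0$ for all $t\le h$; $r_h\ge\alpha h-y_0$; and every $(x,t)$ with $t\ge0$ that is connected to $[\alpha h-y_0,\infty)\times\{h\}$ has $x\ge\alpha t-2y_0$. Then an open path from the half-line crosses $\{-2y_0\le x-\alpha t\le y_0\}$ vertically. An open path that starts to its left cannot pass $r_t$. So a strip of width $6y_0$ satisfies (a) with probability at least $1/2$. A wider strip contains $cy/\sigma_n$ disjoint such strips, which proves (a).

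For (b), apply (a) to the strips on both sides of the interval and to their mirror images, and use planarity. $\Box$

\medskip
Let $r_n^b$ be the right edge started from $(-\infty,b]\times\{0\}$, and let $R_n=\{r_n^b:b\in2{\bf Z}\}$.

\hd{Lemma 4.} {\em If $p_c<p<1$ and $n\ge\tau$, then $\P[x\in R_n]\le C/\sigma_n$. Given $x\in R_n$, every $x'<x$ with an infinite backward open path in a fresh configuration is reached from level $0$.}

\hd{Proof.} By translation invariance, $\P[x\in R_n]=\P[r^0_n>r^{-2}_n]$. Put $y=c\sigma_n$, with $c$ from (2.7), and $z=\E r_n$. It suffices to bound by $C$ the expected number of distinct values among $r_n^0,r_n^2,\dots,r_n^y$.

Reveal the clusters of these half-lines from left to right. Whenever $r_n^b\ge z$, the conditional probability that no new value appears is at least $\P[r_n^y\le z]\ge c$. Indeed, a path to a new value avoids the revealed cluster. So the number of values at least $z$ has a geometric tail.

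Next reveal instead the rightmost paths, from right to left. Whenever $r_n^b\le z$, the conditional probability that $r_n^0=r_n^b$ is at least $\P[r_n^0\ge z]\ge c$. Indeed, unless the revealed path already starts in $(-\infty,0]$, a path from there to $[z,\infty)$ in a fresh configuration meets it from the left. So the number of values at most $z$ also has a geometric tail.

For the last claim, condition on the largest $b$ with $r_n^b=x$ and on the rightmost path for that $b$. This reveals no edge to the left of the path, so the proof of $(*)$ applies. $\Box$

\section{Outside the percolation cone.}

For a path $\gamma$ from level $0$ to level $n$, write $\gamma(t)$ for its position at level $t$. Put $\tilde\gamma(t)=\gamma(t)-\alpha t$ and
$$d(\gamma)=|\gamma(0)|+(\alpha n-\gamma(n))_+.$$
For $h\le n$, let $t_j=\min\{jh,n\}$ and
$${\cal V}_h(\gamma)=\Big(|\gamma(0)|+\sum_j|\tilde\gamma(t_{j+1})-\tilde\gamma(t_j)|\Big)\Big/\sigma_h.$$

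\hd{Lemma 5.} {\em Let $h\le n$, with $h$ admissible. There is a random variable $Z\ge0$ with $\P[Z>z]\le e^{-n/h-z}$ for $z\ge0$, such that every $\gamma$ with at most $k$ closed edges satisfies}
$${\cal V}_h(\gamma)\le C\big(k+n/h+d(\gamma)/\sigma_h+Z\big).$$

\hd{Proof.} Let $m=\lceil n/h\rceil$ and $y=\Lambda\sigma_h$. Tile the plane by strips of width $y$ and height $h$. They have open rightward crossings independently, each with probability as small as we wish when $\Lambda$ is large.

Put $I_j=\lfloor\tilde\gamma(t_j)/y\rfloor$, $V=|I_0|+\sum|I_{j+1}-I_j|$ and $V^+=\sum(I_{j+1}-I_j)_+$. Then $V\le2V^++2d(\gamma)/y+3$. The sequence $(I_j)$ determines between $V^+-m$ and $V$ tiles that $\gamma$ crosses rightward. All but $k$ of them have open crossings. If fewer than $V/4$ of them have open crossings, it follows that $V\le4(k+m+d(\gamma)/y)+6$.

For $V\ge m$ there are at most $16^V$ sequences with the value $V$. For large $\Lambda$, the probability that one of them has $V/4$ tiles with open crossings is at most $e^{-2V}$. Let $Z$ be the largest $V-m$ for which this happens, or $0$ if there is none. Since ${\cal V}_h\le C(V+m)$, the lemma follows. $\Box$

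\medskip
Let $\mu_p$ be the time constant when open edges take time $0$ and closed edges take time $1$. For $p\in[1/4,1)$, let $\ell(p,v)$ be the least $n$ with $\sigma_n\le(v-\alpha)n$, or $\infty$ if there is none. If $p<p_c$, replace it by its minimum with $L$. Put $\ell(p,v)=1$ for $p<1/4$, and $\ell(1,v)=\infty$.

\hd{Lemma 6.} {\em For all $p$ and $v$, $\mu_p(v)\ge c/\ell(p,v)$ and $\min\{1,\varphi_p(v)\}\asymp1/\ell(p,v)$.}

\hd{Proof.} Write $\ell=\ell(p,v)$. For both lower bounds it suffices to show the following for large $n$: outside probability $e^{-cn/\ell}$, every path from ${\bf 0}$ to $z_n$ has at least $cn/\ell$ closed edges.

If $p\ge p_c$ and $\ell<\infty$, take $h=A\ell$. By (2.5), these paths have ${\cal V}_h\ge cA^\kappa n/h$. For a large constant $A$, Lemma 5 on the event $Z=0$ proves the claim.

If $1/4\le p<p_c$, then $\ell=\min\{L,\ell(p_c,v)\}$. By monotonicity it remains to find $cn/L$ closed edges. Tile the plane by the $m\times L$ boxes of Lemma 1(b). Call a box bad if an open path leads from it out of the union of the box and its eight neighbors. This has probability at most $3\eta$, with finite range of dependence. By the Peierls argument, outside probability $e^{-cn/L}$, at most half of the boxes visited by any path from ${\bf 0}$ to level $n$ are bad. Each other visited box, apart from nine near the end, has a closed edge of the path in its neighborhood. This proves the claim. The case $p<1/4$ follows by monotonicity.

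For the upper bound we may assume that $\ell$ is large and $p<1$. Since $\P[r_n\ge vn]\le(n+1)^2e^{-n\varphi_p(v)}$, it suffices to bound $\P[r_n\ge vn]$ from below. Let $A$ be a large constant. If $\ell=\infty$, read $\ell$ below as an arbitrarily large number.

Suppose that $p\le p_1$ and $\ell\le A\tau$. Take $h\asymp\ell$ with $h<\ell$ and $h\le L$. Then $v\le Cw_h/h$. Chaining crossings from Lemma 1(a) gives $\P[r_{kh}\ge vkh]\ge c^k$, so $\varphi_p(v)\le C/\ell$. If $p>p_1$ and $\ell\le A\tau$, then $\varphi_p(v)\le-\log p\le C/\ell$.

Suppose that $\ell>A\tau$. By (2.6),
$$\P[r_{s+t}\ge x+x'-CW]\ge\tfrac12\P[r_s\ge x]\,\P[r_t\ge x'].$$
Take $h=\epsilon'\ell$, with $\epsilon'$ small and then $A$ large. With the constant $c$ of (2.7), we get $(v-\alpha)h+CW\le c\sigma_h$. Hence (2.7) again gives $\P[r_{kh}\ge vkh]\ge c^k$. $\Box$

\hd{Proof of Theorem 2.} The first claim holds because $\ell(p,0)=\infty$ exactly when $p\ge p_c$. By (2.1), $\ell(p_c,v)\asymp N(v)$. For $p<p_c$, the formula now follows from Lemma 6 and the definition of $\ell$. For $p\ge p_c$ and $v\le\alpha$, both sides vanish.

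Let $p>p_c$. If $v\ge2\alpha$, then $1-p\ge c$. Also $\ell\le CL$ by (2.2), so $\ell\asymp N(v)$. If $\alpha<v<2\alpha$, then $N(v)\asymp L$ and $v-\alpha\le\min\{\alpha,1-\alpha\}\le CW/\tau$. Hence $\ell\ge c\tau$, and
$$\ell\asymp\frac{W^2}{\tau(v-\alpha)^2}\asymp\frac{(1-p)N(v)}{(1-\alpha/v)^2}.\qquad\Box$$

The time of a path is the integral over $t>0$ of its number of $F(t)$-closed edges. By Fatou's lemma and Lemma 6,
$$\mu_F(v)\ge\int_0^\infty\mu_{F(t)}(v)\,dt\ge c\int_0^\infty\min\{1,\varphi_{F(t)}(v)\}\,dt.\eqno(3.1)$$

\section{Cut edges.}

An edge is a {\em cut edge} for $A$ and $B$ if $A\to B$ and every open path from $A$ to $B$ uses it. Let $e$ be the edge from $(0,0)$ to $(1,1)$. Let $\pi(\ell)$ be the probability that $e$ is a cut edge for some pair of vertices at levels $-\ell$ and $\ell$. By reflection, the other type of edge has the same probability.

Let $J(s,t)$ be the expected number of pairs $(b,b')$ such that $e$ is a cut edge for $(-\infty,b]\times\{-s\}$ and $[b',\infty)\times\{t\}$. Russo's formula for the events $\{r_n\ge b'\}$ and translation invariance give
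$$D_n:=\frac1n\frac d{dp}\E_pr_n\ge\frac2{pn}\sum_{s=0}^{n-1}J(s,n-s).\eqno(4.1)$$
On average, one $b$ has its right edge at the tail of $e$, and one $b'$ has its backward left edge at the head of $e$. So $J\ge p$. This recovers the bounds of Durrett (1984):
$$D_n\ge2,\qquad\alpha_q-\alpha_p\ge2(q-p)\quad\mbox{for }q\ge p\ge p_c.\eqno(4.2)$$

\hd{4.1. The probability of a cut edge.} Let $Q_\ell=[-w_\ell,w_\ell]\times[-\ell,\ell]$. Let ${\cal A}_\ell$ be the event that, using only the edges in $Q_\ell$, the edge $e$ is a cut edge for two boundary vertices of $Q_\ell$. These events decrease with $\ell$, and $\pi(\ell)\le\P[{\cal A}_\ell]$.

The next proof follows the scheme of arm separation in Kesten (1987). Constructions similar to its Step 2 appear in Sections 3 and 4 of Spece (2026).

\hd{Lemma 7.} {\em If $n$ is admissible and $\ell\le\min\{n,L\}$, then $w_\ell^2\,\P[{\cal A}_\ell]\le CD_n$.}

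\hd{Proof.} For bounded $\ell$ this follows from (4.2). So it suffices to find a constant $K$ such that, for large $\ell$ with $K\ell\le\min\{n,L\}$,
$$w_{K\ell}^2\,\P[{\cal A}_{K\ell}]\le\tfrac12w_\ell^2\,\P[{\cal A}_\ell]+CD_n.\eqno(4.3)$$
Put $w=w_\ell$ and $\Lambda=\lfloor w_{K\ell}/2w\rfloor$, so that $cK^\kappa\le\Lambda\le CK$. Let ${\cal E}$ be the event that, between levels $-2\ell$ and $2\ell$, an open path crosses one of the intervals $\pm[w,\Lambda w]$, $\pm[\Lambda w,2\Lambda w]$, $\pm[2\Lambda w,3\Lambda w]$ in either direction. It is independent of ${\cal A}_\ell$, and $\P[{\cal E}]\le Ce^{-c\Lambda}$.

On ${\cal A}_{K\ell}\setminus{\cal E}$ there is an open path through $e$ with vertices $a,a',b',b$ at levels $-2\ell,-\ell,\ell,2\ell$. It stays in $|x|<\Lambda w$, and $e$ is a cut edge for $a$ and $b$ in the whole lattice.

\medskip
{\em Step 1: separation.} Call the edges between levels $-\ell$ and $\ell$ {\em inner}. Fix $\delta>0$. We will choose small $\eta_1,\eta_2,\eta_3$. Cover $[-\Lambda w,\Lambda w]$ by grid intervals $I$ of length $\eta_1w$ at level $-\ell$, and by grid intervals $I'$ of length $\eta_2w$ at level $\ell$. Write $kI$ for the concentric interval that is $k$ times longer. Let $S_I$ be the set of points of $I$ connected to $e$, and $S_{I'}$ the set of points of $I'$ reached from $e$. Call the inner configuration {\em separated} if $e$ is open and, for some $I$ and $I'$:

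(i) given the inner edges, $S_I$ is reached from level $-2\ell$ with probability at least $\eta_3$, and $S_{I'}$ reaches level $2\ell$ with probability at least $\eta_3$;

(ii) every open path from $(-\infty,-3\Lambda w]\cup5I$ at level $-\ell$ to $5I'\cup[3\Lambda w,\infty)$ at level $\ell$ uses $e$.

We claim that, given an inner configuration that is not separated, ${\cal A}_{K\ell}\setminus{\cal E}$ has probability at most $3\delta$.

For a set $B$ at level $\ell$, let $D(B)$ be the set at level $-\ell$ that is connected to $B$ without using $e$. The points outside $D(B)$ that are connected to $e$ all lie in one component of ${\bf R}\setminus D(B)$. Indeed, if a point of $D(B)$ lay between two of them, its path would meet one of their paths by level $0$. Call the endpoints of this component the {\em ends} of $B$.

Let $B_b$ be the set at level $\ell$ connected to $b$, for $b\in[-\Lambda w,\Lambda w]\times\{2\ell\}$. Each $B_b$ is determined by its two extreme points. Distinct rightmost points give disjoint open paths, and so do distinct leftmost points. By the BK inequality and Lemma 1(a), the expected number of distinct sets $B_b$ is at most a constant $C_K$. Their ends do not depend on the edges below level $-\ell$.

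An interval of length $6\eta_1w$ is connected to a level at distance $\ell$ with probability tending to $0$ as $\eta_1\to0$, uniformly for $\ell$ large in terms of $\eta_1$. This follows from Lemma 1(a) in many disjoint half-annuli. Choose $\eta_1$ so that, outside conditional probability $\delta$, no point within $3\eta_1w$ of an end of any $B_b$ is reached from level $-2\ell$. Then the interval $I$ containing $a'$ satisfies $5I\cap D(B_b)=\emptyset$. In particular, $5I$ is not connected to $b'$ without $e$.

Now reverse time, and use the boundedly many sets $5I$ in place of the $B_b$. Their ends depend only on inner edges. Choose $\eta_2$ so that, outside conditional probability $\delta$, no point within $3\eta_2w$ of these ends reaches level $2\ell$. Then $5I$ is not connected without $e$ to $5I'$, where $I'$ contains $b'$. Off ${\cal E}$, this gives (ii).

Finally, choose $\eta_3$ so that, outside conditional probability $\delta$, none of the sets $S_I,S_{I'}$ whose probability in (i) is below $\eta_3$ makes its connection. Then (i) holds as well, and the claim is proved. Therefore
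$$\P[{\cal A}_{K\ell}]\le(Ce^{-c\Lambda}+3\delta)\,\P[{\cal A}_\ell]+\P[\mbox{separated}].\eqno(4.4)$$

{\em Step 2: attaching the half-lines.} By Lemma 3 and (2.5),
$$\sum_{s=0}^{n-\ell}\E(r_{s+\ell}-r_s)\ge-C\ell\sigma_n\ge-Cnw.$$
Also $\E(r_{s+\ell}-r_s)^+\le Cw$. So there is a constant $C_0$ such that all but $n/10$ of these $s$ are {\em regular}, meaning that $\P[r_{s+\ell}-r_s\ge-C_0w]\ge1/2$.

Fix a separated inner configuration, with its intervals $I,I'$, and a regular $s$. For $y\in{\bf Z}$, let $\xi^y$ be the set at level $-\ell$ reached from $(-\infty,y]\times\{-s-3\ell\}$. We claim that
$$\sum_y\P\big[\xi^y\cap S_I\ne\emptyset,\ \xi^y\subset(-\infty,-3\Lambda w]\cup5I\big]\ge cw.\eqno(4.5)$$
By translation invariance, we may instead start at level $-3\ell$ from an independent copy of $\xi_s-r_s+y$ and sum over $y$. Keep only $|y|\le w$. Let $\Lambda_1\ge3\Lambda$ be a large constant, and put $R=[-\Lambda_1w,\Lambda_1w]\times[-3\ell,-2\ell]$ and $R'=3I\times[-2\ell,-\ell]$. Require these increasing events:

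\begin{itemize}
\item an open path from the starting set crosses $R$ vertically;
\item $R$ is crossed horizontally in both directions, and $R'$ is crossed from left to right;
\item both outer thirds of $3I$ are crossed vertically from level $-3\ell$ to level $-\ell$;
\item an open path in $R'$ leads from its bottom or sides to $S_I$.
\end{itemize}

The first has probability at least $1/4$. Indeed, by regularity, with probability $1/2$ an open path from the starting set ends to the right of $y-C_0w$. It can leave $R$ only by making a long rightward crossing. The last event has probability at least $\eta_3$. By Lemma 1(a) and FKG, all of them occur with probability at least $c$.

On this event, the horizontal crossings of $R$ connect the starting set to both paths in the outer thirds. The path to $S_I$ either meets one of these two, or is joined to the left one by the crossing of $R'$. So $S_I$ is reached.

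Next forbid a rightward crossing of $[\Lambda_1w,2\Lambda_1w]$ between levels $-3\ell$ and $-\ell$. Between levels $-2\ell$ and $-\ell$, forbid vertical crossings of the two components of $[-4\Lambda w,2\Lambda_1w]\setminus3I$. Between the same levels, forbid horizontal crossings of $[-4\Lambda w,-3\Lambda w]$ and of the two components of $5I\setminus3I$. These decreasing events use no edge of $R\cup R'$, and together they have probability at least $c$. They force the inclusion in (4.5), so (4.5) holds.

Apply (4.5) also above level $\ell$, after rotating by $180^\circ$. By (ii),
$$J(s+3\ell,t+3\ell)\ge cw^2\,\P[\mbox{separated}]\qquad\mbox{for regular $s$ and $t$}.$$
For large $K$, at least $n/2$ regular pairs have $s+t+6\ell=n$. So (4.1) gives $w^2\,\P[\mbox{separated}]\le CD_n$. Since $w_{K\ell}\le CKw$, (4.3) follows from (4.4) on taking $K$ large and then $\delta$ small. $\Box$

\hd{Lemma 8.} {\em If $n$ is admissible and $\ell\le n$, then $\pi(\ell)\le CD_n/\sigma_\ell^2$.}

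\hd{Proof.} By Lemma 7, it suffices to take $p>p_c$ and $\ell\ge A\tau$, with $A$ a large constant, and to prove
$$\pi(\ell)\le C\,\P[{\cal A}_L]\,W^2/\sigma_\ell^2.\eqno(4.6)$$
Suppose that $e$ is a cut edge for $a$ and $b$ at levels $-\ell$ and $\ell$. Then ${\cal A}_L$ occurs. All the other events used below are independent of the edges in $Q_L$.

Let $I$ be the hull of $a$ at level $-L$, and $\hat I$ the backward hull of $b$ at level $L$. A {\em bridge} over an interval $J$ is an open path from level $-\ell$ to level $\ell$ that stays in $J$ between levels $-L$ and $L$. No $J\subset(I\cap\hat I)\setminus[-W,W]$ has a bridge, since a bridge would connect $a$ to $b$ without $e$.

Put $y=\alpha\ell/10$ and $J_\pm=\pm[y,2y]$. We discard three events. The first is a horizontal crossing of $\pm[W,y]$ between levels $-L$ and $L$. The second is that some hull of either of the two kinds above meets $[-y,y]$ and is shorter than $4y$. The third is that $J_+$ or $J_-$ has no bridge. By (2.3) and Lemma 3, applied to boundedly many intervals, their total probability is at most $Ce^{-cy/\sigma_\ell}$. By (2.2), $y/\sigma_\ell\ge c\sigma_\ell/W$. So they contribute at most the right side of (4.6).

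Now each of $I,\hat I$ contains $J_+$ or $J_-$, and they do not contain the same one. The two possibilities are treated alike, so suppose that $I\supset J_-$ and $\hat I\supset J_+$. Put $z=\max I$ and $\hat z=\min\hat I$. Then $I\cap\hat I=[\hat z,z]$. The point $z$ is the right edge of a half-line at level $-\ell$, and $\hat z$ is the backward left edge of a half-line at level $\ell$. For fixed $z$ and $\hat z$, these two independent events have joint probability at most $C/\sigma_\ell^2$, by Lemma 4.

Put $d=\max\{|z|,|\hat z|\}$. Then $z\le-d/2$, or $\hat z\ge d/2$, or $z-\hat z\ge d/2$. In the first two cases, an open path crosses $[-d/2,-W]$ or $[W,d/2]$ between levels $-L$ and $L$. In the third case, a fixed interval $J\subset(\hat z,z)\setminus[-W,W]$ of length at least $d/4-W$ has no bridge. In each case the conditional probability is at most $Ce^{-cd/W}$. This follows from Lemma 3, or from (2.3) and the second part of Lemma 4. Summing over $z$ and $\hat z$ gives a factor $CW^2$, which proves (4.6). $\Box$

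\hd{4.2. The number of cut edges.} Fix an admissible $\ell$. For $h\le\ell$ put
$$x_h=hD_\ell/\sigma_h.$$
By (2.5) and (4.2), $c\le x_h\le C(h/\ell)^\kappa x_\ell$. From now on, $K$ is a fixed integer so large that $K\sigma_h/\sigma_{Kh}\ge7$ for all $h$ and $p$. Let $X_h$ be the maximum, over $a\in[0,\sigma_h]\times\{0\}$ and $b$ at level $3h$, of the number of cut edges for $a$ and $b$ between levels $h$ and $2h$.

\hd{Lemma 9.} {\em If $h\le\ell$ is a power of $K$, then $\P[X_h>sx_h]\le C\exp(-cs^c)$ for all $s\ge1$.}

\hd{Proof.} Let $M\ge1$ and $y=M\sigma_h$. We first prove a confinement property: outside probability $Ce^{-cM}$, every open path from such an $a$ to such a cut edge stays within $Cy$ of one of the lines $x=\pm\alpha t$.

By Lemma 3(b), we may assume that the nonempty hulls of these $a$ have their ends within $3y$ of $\pm\alpha t$. This suffices if $\alpha h\le100y$. Otherwise put $y'=\alpha h/100$. By Lemma 3 we may also assume the following. All relevant nonempty backward hulls between levels $h$ and $2h$ are longer than $6y'$. The boundedly many strips of width $y'$ that cover the region have open vertical crossings from level $0$ to level $3h$. So do the strip $\{-4y\le x-\alpha t\le-3y\}$ and its mirror image.

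Suppose that a cut edge starts at $(x,t)$ with $|x|<\alpha t-4y$. The backward hull of $b$ at level $t$ contains $[x,x+3y']$ or $[x-3y',x]$. Its intersection with the hull of $a$ then contains the level-$t$ section of one of our strips, lying strictly to one side of $x$. The crossing of that strip connects $a$ to $b$ and avoids $(x,t)$, a contradiction. So $|x|\ge\alpha t-4y$, say $x\ge\alpha t-4y$. Discarding a rightward crossing of $\{-5y\le x-\alpha t\le-4y\}$, and its mirror image, proves confinement.

Put $P_h(s)=\P[X_h>sx_h]$. The two confining regions contain at most $CMh\sigma_h$ edges. By Lemma 8 and Markov's inequality,
$$P_h(s)\le Ce^{-cM}+CM/s.\eqno(4.7)$$

Now use confinement at scale $Kh\le\ell$. A cut edge between levels $jh$ and $(j+1)h$ is also a cut edge for the subpath between levels $(j-1)h$ and $(j+2)h$. Off the exceptional event, $X_{Kh}\le\sum_{K\le j<2K}Y_j$, where each $Y_j$ is a maximum of $CM$ variables dominated by $X_h$. Moreover, $Y_j$ and $Y_{j'}$ are independent when $|j-j'|\ge3$. If the sum exceeds $sx_{Kh}\ge7sx_h$, then one term exceeds $2sx_h$, or two independent terms exceed $sx_h/K$. Therefore
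$$P_{Kh}(s)\le Ce^{-cM}+CMP_h(2s)+CM^2P_h(s/K)^2.\eqno(4.8)$$

Let $K^\beta=3/2$. We show by induction that $P_h(As)\le\exp(-s^\beta)$ for all $s\ge1$, where $A$ is a constant. This is clear for $h=1$. With $M=s\ge K$, (4.8) bounds $P_{Kh}(As)$ by
$$Ce^{-cs}+Cs\exp(-2^\beta s^\beta)+Cs^2\exp(-\tfrac43s^\beta).$$
This is at most $\exp(-s^\beta)$ for $s\ge s_0$, with $s_0$ independent of $A$. For $1\le s\le s_0$, use (4.7) and take $A$ large. $\Box$

\medskip
The next lemma is a variant of the greedy lattice animal bound of Cox, Gandolfi, Griffin and Kesten (1993). It needs no independence within a row.

\hd{Lemma 10.} {\em Let $\chi(i,j)$, for $i\in{\bf Z}$ and $0\le j<m$, be indicators with means at most $\rho$. Suppose that the rows $j$ in each residue class modulo $3$ are independent. Then there is $Z\ge0$ with $\|Z\|_2\le C\rho^c$ such that, for all integer sequences $(i_j)$ with $i_{-1}=0$,}
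$$\sum_j\chi(i_j,j)\le C\rho^{1/4}\Big(m+\sum_j|i_j-i_{j-1}|\Big)+Z.$$

\hd{Proof.} We may assume that $\theta=\frac1{12}\log(1/\rho)\ge1$. Put $B=\lceil\rho^{-1/2}\rceil$. Follow $(i_j)$ by a sequence $(Bk_j)$ that starts from $0$ and jumps to the nearest multiple of $B$ only when it is more than $B$ away. Then $\sum|k_j-k_{j-1}|\le3\sum|i_j-i_{j-1}|/B$.

The variable $\chi'(k,j)=\max_{|i-Bk|\le B}\chi(i,j)$ has mean at most $C\rho^{1/2}$. By H\"older's inequality over the three classes,
$$\E\sum_{(k_j)}\exp\Big(\theta\sum_j\chi'(k_j,j)-3\theta\sum_j|k_j-k_{j-1}|\Big)\le\exp(C\rho^{1/4}m).$$
So the required inequality holds with a variable $Y$ in place of $Z$, where $\E e^{\theta Y}\le1$. Its left side is an integer. After doubling $C$, we may therefore take $Z=Y{\bf 1}\{Y\ge1/2\}$, and $\E Z^2\le Ce^{-\theta/2}$. $\Box$

\medskip
Suppose that $k$ edges of a path $\gamma$ are {\em marked}, including all its closed edges. Removing them leaves open pieces. Let $\Pi(\gamma)$ be the total number of edges that are cut edges for the two endpoints of their piece.

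\hd{Lemma 11.} {\em Let $\ell$ be an admissible power of $K$, and let $n\ge\ell$. There is $Z\ge0$ with $\|Z\|_2\le C$ such that every marked path from level $0$ to level $n$ satisfies}
$$\Pi(\gamma)\le Cx_\ell\big(k+n/\ell+d(\gamma)/\sigma_\ell+Z\big).$$

\hd{Proof.} Let $h\le\ell$ be a power of $K$. Call the block of levels $[jh,(j+1)h]$ {\em clean} if a single piece spans $[(j-1)h,(j+2)h]$. The maximal clean blocks cover all but $3k+2$ edges. For each $h$ there are at most $C(k+n/\ell)$ of them. Indeed, if $h<\ell$, each lies within $CKh$ levels of a mark or an end of $\gamma$.

Let $i_j=\lfloor\tilde\gamma(jh)/\sigma_h\rfloor$. Let $X_h(i,j)$ be the version of $X_h$ that starts at level $jh$ from the interval $\alpha jh+[i\sigma_h,(i+1)\sigma_h]$. The clean block with index $j+1$ contributes at most $X_h(i_j,j)$ to $\Pi(\gamma)$. With $s_0=\lceil(\ell/h)^{\kappa/2}\rceil$, we have
$$X_h(i,j)\le x_h\Big(s_0+\sum_{s\ge s_0}{\bf 1}\{X_h(i,j)>sx_h\}\Big).$$
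Apply Lemmas 9 and 10 for each integer $s\ge s_0$. The blocks of length $h$ contribute at most
$$Cx_h\Big(s_0(k+n/\ell)+\exp(-cs_0^c)\big(n/h+{\cal V}_h(\gamma)+Z'_h\big)\Big),$$
where $\|Z_h'\|_2\le C$. By Lemma 5 and (2.5), this is at most
$$C(h/\ell)^{\kappa/2}x_\ell\big(k+n/\ell+d(\gamma)/\sigma_\ell+Z_h\big),$$
where $\|Z_h\|_2\le C$. Sum over $h$. $\Box$

\section{One path for all thresholds.}

We now vary the parameter, and write
$$x_\ell(u)=\frac1{\sigma_\ell(u)}\frac d{du}\E_ur_\ell.$$

\hd{Lemma 12.} {\em Let $1/4\le p\le q<1$, and let $\ell$ be admissible for $p$. Suppose that $(\alpha_q-\alpha_p)\ell\le2\sigma_\ell(p)$. Then for $u\in[p,q]$, $\ell$ is admissible for $u$ and $\sigma_\ell(u)\asymp\sigma_\ell(p)$. Moreover, $\int_p^qx_\ell(u)\,du\le C$.}

\hd{Proof.} Admissibility follows from the monotonicity of $L$. If $u\le p_c$, both scales equal $w_\ell$. Let $u>p_c$.

If $\alpha_u\ge2\alpha_p$, then $\alpha_p\ell\le\alpha_u\ell\le4\sigma_\ell(p)$. By (2.2) and (2.5), $\ell\le CL(p)$, so $\sigma_\ell(p)\asymp w_\ell$. Then (2.1) and (2.2) give $\ell\le CL(u)$, so $\sigma_\ell(u)\asymp w_\ell$ too.

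If $\alpha_u<2\alpha_p$, then $L(u)\asymp L(p)$ by (2.1) and (2.2). This suffices when $1-u\ge(1-p)/2$. Otherwise $u>p_1$, so $L(p)\asymp L(u)\asymp1$. Now (4.2) gives $(1-p)\ell\le2\sigma_\ell(p)$. Hence $\ell\le C\tau(p)$, and both scales are of order $1$.

Finally, Lemma 3 gives $\E_qr_\ell-\E_pr_\ell\le(\alpha_q-\alpha_p)\ell+C\sigma_\ell(p)\le C\sigma_\ell(p)$. $\Box$

\medskip
Let $\Gamma$ be the family of paths from level $0$ to level $n$ that pass through prescribed finite sets at levels $0$ and $n$, and possibly at one level in between. Let ${\cal B}_q$ be the event that some path in $\Gamma$ is $q$-open. On ${\cal B}_q$ we select a path by reverse deletion, as in one of the spanning tree algorithms of Kruskal (1956).

Start with the $q$-open edges that belong to paths of $\Gamma$, and examine them in decreasing order of their labels. Delete an edge if a path of $\Gamma$ remains without it, and retain it otherwise. A retained edge lies on every remaining path. So the retained edges finally form one $q$-open path $\gamma^*\in\Gamma$. Let $N_u$ be the number of its edges with label above $u$.

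\hd{Lemma 13.} {\em Let $p,q,\ell$ be as in Lemma 12, with $\ell\le n$ a power of $K$. Suppose that $d(\gamma)\le C\sigma_\ell(p)n/\ell$ for all $\gamma\in\Gamma$, where $d$ is computed with $\alpha_q$. Then}
$$\E[N_p^2;{\cal B}_q]\le C\big((n/\ell)^2\,\P[{\cal B}_q]+1\big).$$

\hd{Proof.} Stop the procedure when all labels above $u\in[p,q]$ have been examined. Let $\Pi_u$ be the number of $u$-open edges that lie on every remaining path of $\Gamma$. Choose one remaining path. Mark its $N_u$ retained edges, and also the edge leaving the intermediate prescribed level, if there is one.

Replacing a piece by another $u$-open path with the same endpoints gives a remaining path of $\Gamma$. So each edge counted by $\Pi_u$ is marked or is a cut edge for its piece. By Lemma 11 at parameter $u$, and Lemma 12,
$$\Pi_u\le Cx_\ell(u)(N_u+n/\ell+Z_u),\qquad\|Z_u\|_2\le C.$$

The event ${\cal B}_q$ and the state of the procedure depend only on the variables $\max\{U_e,u\}$. Given these, the remaining labels are independent and uniform on $[0,u]$. So, as $u$ decreases, $N_u$ increases by one at rate $\Pi_u/u$. Put $f(u)=1+\E[(N_u+n/\ell)^2;{\cal B}_q]$. For almost every $u$,
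$$-f'(u)=\frac1u\,\E\big[(2N_u+2n/\ell+1)\Pi_u;{\cal B}_q\big]\le Cx_\ell(u)f(u).$$
Since $N_q=0$, Gronwall's inequality and Lemma 12 finish the proof. $\Box$

\hd{Proof of Theorem 1.} The lower bound is (3.1). For $v=1$, we have $\mu_F(1)=\int_0^\infty(1-F(t))\,dt$ and $\varphi_p(1)=-\log p$, so the upper bound is clear.

Let $v<1$ and $q(v)<q<1$. Let $\Gamma$ be the family of paths from ${\bf 0}$ to $z_n$. By FKG, with probability bounded below in $n$, the origin reaches level $n$ and $z_n$ is reached from level $0$ by $q$-open paths. Since $v<\alpha_q$, Lemma 3(b) then gives $\liminf_n\P[{\cal B}_q]>0$. On ${\cal B}_q$,
$$T({\bf 0},z_n)\le\sum_{e\in\gamma^*}t(e)=\int_0^{F^{-1}(q)}N_{F(t)}\,dt.$$
Put $g_q(p)=\limsup_n\E[N_p\mid{\cal B}_q]/n$, which is at most $1$. By the $L_1$ convergence of $T({\bf 0},z_n)/n$ and Fatou's lemma,
$$\mu_F(v)\le\int_0^{F^{-1}(q)}g_q(F(t))\,dt.\eqno(5.1)$$

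We claim that for every $p$,
$$\limsup_{q\downarrow q(v)}g_q(p)\le C/\ell(p,v).\eqno(5.2)$$
If $p>q(v)$, the left side is zero. If $\ell(p,v)=1$, the claim is trivial. Otherwise let $\ell<\ell(p,v)$ be a power of $K$. It is admissible for $p$, and $(v-\alpha_p)\ell<\sigma_\ell(p)$. When $q$ is close enough to $q(v)$, also $(\alpha_q-v)\ell\le1$. Then Lemma 13 applies and gives $g_q(p)\le C/\ell$. Take the largest such $\ell$, or let $\ell\to\infty$ if $\ell(p,v)=\infty$. This proves (5.2).

Let $q\downarrow q(v)$ in (5.1). The integrands are bounded and the range of integration is bounded. So (5.2) and Lemma 6 give the upper bound. $\Box$

\medskip
Corollary 3 follows by inserting Theorem 2 into Theorem 1.

\section{Critical phase.}

\hd{Proof of Theorem 4.} Put $f_k=F^{-1}(p_c+2^{-k})$ for $k\ge4$. These numbers are non-increasing. Since $p_c\le8/9$ (Durrett (1984)), Markov's inequality gives $f_4\le C\,\E t(e)$. So any bounded number of terms or edges may be absorbed into $C\,\E t(e)$, and we may assume that $n$ is large.

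For the lower bound, let $m\le n/2$ run through the large powers of a large constant $A$. The half-annuli
$$\big([-2w_m,2w_m]\times[0,2m]\big)\setminus\big([-w_m,w_m]\times[0,m]\big)$$
share no edges, and every path from ${\bf 0}$ to level $n$ crosses each of them. By Lemma 1(a), each has no $p_c$-open crossing with probability at least $c$. It has at most $Cm^2$ edges, so with probability at least $c/2$ it has no $(p_c+m^{-3})$-open crossing either. On that event every crossing takes time at least $F^{-1}(p_c+m^{-3})$. Summing over $m$ and using the monotonicity of $f_k$ gives the lower bound.

For the upper bound, choose even levels $0<t_0<\dots<t_M<n$ with $t_0\le C$, $n-t_M\le C$ and $t_{i+1}-t_i\asymp\min\{t_i,n-t_i\}$. Put $m=t_{i+2}-t_i$ and $w=w_{\min\{t_i,n-t_{i+2}\}}$, so that $w\asymp w_m$. Let $\Gamma_i$ be the family of paths from level $t_i$ to level $t_{i+2}$ whose positions at levels $t_i,t_{i+1},t_{i+2}$ lie in $[-w,0]$, $[0,w]$, $[-w,0]$, respectively.

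Any path in $\Gamma_i$ meets any path in $\Gamma_{i+1}$ between levels $t_{i+1}$ and $t_{i+2}$. So one path from each family, together with edges from two bounded sets near the endpoints, contains a path from ${\bf 0}$ to $(0,n)$. Each dyadic range contains boundedly many of the lengths $m$. It therefore suffices to show, for large $m$, that the least time of a path in $\Gamma_i$ has mean at most
$$CF^{-1}(p_c+Cm^{-\kappa/2})+Cm^{-1}\E t(e).\eqno(6.1)$$

Let $h_0>h_1>\dots>h_J$ be the powers of $K$ in $[\sqrt m,m]$. Define $q_0<\dots<q_J$ by $\alpha_{q_j}=w_{h_j}/h_j$. By (2.1) and (2.2), $L(q_j)\asymp h_j$. By (4.2), $q_J\le p_c+Cm^{-\kappa/2}$.

Two vertical crossings, in $[-w,0]$ and $[0,w]$, and two horizontal crossings of $[-w,w]$ produce a path in $\Gamma_i$. So (2.4) gives
$$\P[{\cal B}_{q_j}^c]\le C\exp\big(-c(m/h_j)^\kappa\big).\eqno(6.2)$$

Take the least $j$ for which ${\cal B}_{q_j}$ occurs, and run reverse deletion from $q_j$. Lemma 13 applies with $p=p_c$ and $\ell=h_j$, because $d(\gamma)\le2w+\alpha_{q_j}m\le Cw_{h_j}m/h_j$. By the Cauchy--Schwarz inequality and (6.2), the expected number of $p_c$-closed edges in the selected path is at most
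$$C\frac m{h_0}+C\sum_{j\ge1}\frac m{h_j}\,\P[{\cal B}_{q_{j-1}}^c]^{1/2}\le C.$$
Each of them takes time at most $F^{-1}(q_J)$, and the other edges take time $0$. This gives the first term of (6.1).

If ${\cal B}_{q_J}$ fails, use the path that alternates between positions $0$ and $1$. For an edge $e$, the event that ${\cal B}_{q_J}$ fails when $e$ is declared closed is independent of $t(e)$. It contains ${\cal B}^c_{q_J}$ and has probability at most $\P[{\cal B}^c_{q_J}]/(1-q_J)$. By (6.2), this case contributes at most $Cm\exp(-cm^{\kappa/2})\,\E t(e)$. This proves (6.1), and Theorem 4 follows. $\Box$

\begin{center}
{\bf\large References}
\end{center}
\begin{flushleft}
Ahlberg, D. (2019). Tertiles and the time constant. arXiv:1911.09949.\\
Andjel, E. and Gray, L. (2016). Extreme paths in oriented two-dimensional percolation. {\em J. Appl. Probab.} {\bf 53}, 369--380.\\
Auffinger, A. and Damron, M. (2013). Differentiability at the edge of the percolation cone and related results in first-passage percolation. {\em Probab. Theory Related Fields} {\bf 156}, 193--227.\\
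Baslingker, J., Spivak, D. and Vir\'ag, B. (2026). The shape function of last passage percolation up to constants. arXiv:2611.24319.\\
Chayes, J., Chayes, L. and Durrett, R. (1986). Critical behavior of the two-dimensional first passage time. {\em J. Stat. Phys.} {\bf 45}, 933--951.\\
Cox, J. T., Gandolfi, A., Griffin, P. and Kesten, H. (1993). Greedy lattice animals I: upper bounds. {\em Ann. Appl. Probab.} {\bf 3}, 1151--1169.\\
Damron, M., Lam, W.-K. and Wang, X. (2017). Asymptotics for 2D critical first passage percolation. {\em Ann. Probab.} {\bf 45}, 2941--2970.\\
Duminil-Copin, H., Tassion, V. and Teixeira, A. (2018). The box-crossing property for critical two-dimensional oriented percolation. {\em Probab. Theory Related Fields} {\bf 171}, 685--708. arXiv:1610.10018.\\
Durrett, R. (1984). Oriented percolation in two dimensions. {\em Ann. Probab.} {\bf 12}, 999--1040.\\
Durrett, R. and Liggett, T. (1981). The shape of the limit set in Richardson's growth model. {\em Ann. Probab.} {\bf 9}, 186--193.\\
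Kesten, H. (1987). Scaling relations for 2D-percolation. {\em Comm. Math. Phys.} {\bf 109}, 109--156.\\
Kruskal, J. (1956). On the shortest spanning subtree of a graph and the traveling salesman problem. {\em Proc. Amer. Math. Soc.} {\bf 7}, 48--50.\\
Kuczek, T. (1989). The central limit theorem for the right edge of supercritical oriented percolation. {\em Ann. Probab.} {\bf 17}, 1322--1332.\\
Liggett, T., Schonmann, R. and Stacey, A. (1997). Domination by product measures. {\em Ann. Probab.} {\bf 25}, 71--95.\\
Marchand, R. (2002). Strict inequalities for the time constant in first passage percolation. {\em Ann. Appl. Probab.} {\bf 12}, 1001--1038.\\
Martin, J. (2004). Limiting shape for directed percolation models. {\em Ann. Probab.} {\bf 32}, 2908--2937.\\
Spece, M. (2026). On the equivalence of uniform curvature and usefulness in planar first-passage percolation. arXiv:2612.47192.\\
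Zhang, Y. (2008). The time constant vanishes only on the percolation cone in directed first passage percolation. arXiv:0802.3519.
\end{flushleft}
\end{document}
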